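# Provable Phase-Winding Steps of an AQUID in a Rotating-Box Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atomic quantum interference device (AQUID) converts rotation into a quantized phase winding. Görg, Mathey and Singh showed by simulation that a rotating box with a central barrier acts as an AQUID, and obtained its angular velocity quantum $\omega_0$ from a fit. Here we prove a staircase theorem for Gross-Pitaevskii ground states in doubly connected traps of arbitrary shape, with explicit constants and at finite healing length. With a compensation potential matched to the flow, the ground state is known exactly and has winding number $d$ whenever $2|\omega/\omega_0-d|+(\omega/\omega_*)^2<1$. Both $\omega_0$ and $\omega_*$ follow from linear boundary-value problems. For harmonic compensation, one further inequality excludes all zeros and fixes the winding. We verify it for an elliptical box with the density and interaction strength of the simulated device. Its ground state has at least ten steps, each within $0.1\,\omega_0$ of a half-integer multiple of $\omega_0=6.1\,\mathrm{s^{-1}}$. For the original geometry, a sharp-wall model gives $\omega_0\approx28.5\,\mathrm{s^{-1}}$ without fitting, against the simulated $28.3\pm0.3\,\mathrm{s^{-1}}$. Elongating the barrier lowers $\omega_0$ almost fourfold in the same box.

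## I. Introduction

Atomtronic circuits use the superflow of a Bose-Einstein condensate in place of an electric supercurrent [1]. In an AQUID, rotation takes the role of magnetic flux, and the phase winding around the circuit rises in steps. Phase slips, hysteresis and current interference have been observed in toroidal traps [2–4] and studied by simulation [5, 6].

Görg, Mathey and Singh [7] replaced the toroid by a rotating rectangular box with a round barrier, and cancelled the centrifugal force with a harmonic potential. For a tuned barrier width, their simulations show nearly equal steps up to $\omega\approx3\omega_0$. They did not obtain an expression for $\omega_0$, and the toroidal formula overestimates it by more than a factor of two. The number and accuracy of the steps that a box can support were left undetermined.

Earlier theory addresses limiting cases.

- The preferred winding of an incompressible fluid is known for a circular annulus [8] and for general annular domains [9, Sec. 5.1]. It parallels the effective area of a superconducting ring [10]. Our general expression for $\omega_0$ is the density-weighted form of this result.
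- Rigorous descriptions of compressible ground states in such domains are asymptotic in the limit of vanishing healing length [9, 11, 12]. They extend to the onset of bulk vortices, but do not decide the winding of a device with given parameters.
- Zeros of ground states at half-integer flux are understood when no field penetrates the fluid [13, 14]. The Coriolis field always does.
- For radial traps without a hole and with small healing length, Ref. [15] proves that the ground state is unchanged by subcritical rotation.

In this work we give a non-asymptotic criterion for the winding of the ground state. It requires neither symmetry nor a thin ring, and it allows many flux quanta inside the fluid. We use the energy splitting of Ref. [16] and the pointwise Jacobian bound of Ref. [15]. The additional steps are a joint estimate of the circulating and shear currents, and an explicit bound that excludes zeros up to the walls. All numbers below are evaluations of displayed formulas. No simulations were performed.

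Section II sets up the variational problem, and Sec. III defines the flows and the compensation potentials. Section IV states the theorem and applies it to an elliptical box. Section V contains the proofs. Section VI treats the rectangular box, and Sec. VII concludes.

## II. Variational method

We set $\hbar=m=1$. For the $^6\mathrm{Li}_2$ molecules of Ref. [7], frequencies are restored with $\hbar/m=5279\,\mu\mathrm{m^2/s}$.

The condensate occupies $D=B\setminus\overline K$. The box $B$ and the barrier $K$ are bounded, smooth and simply connected, with $\overline K\subset B$. At zero temperature, the grand-canonical energy in the rotating frame is

$$
\mathcal F[\psi]=\int_D\Big[\tfrac12|(\nabla-i\omega\,\hat z\times\mathbf r)\psi|^2+\big(V+V_c-\tfrac12\omega^2r^2-\mu\big)|\psi|^2+\tfrac g2|\psi|^4\Big]. \tag{1}
$$

Here $g>0$, $V$ is a smooth trap potential, and $V_c$ is a smooth compensation potential. A ground state is a minimizer of $\mathcal F$ in $H^1(D)$, so that no current crosses the walls. Minimizers exist by the direct method.

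Let $f>0$ be the ground state at $\omega=0$ and $V_c=0$, with $\mu$ large enough for it to be nonzero. It solves

$$
-\tfrac12\Delta f+(V-\mu)f+gf^3=0 \tag{2}
$$

with Neumann conditions. We write $n=f^2$, $n_0=\max n$, $c_s^2=gn_0$ and $\xi^2=1/(2c_s^2)$. Soft walls and junction barriers can be included in $V$. Our examples use the *uniform model*, in which $V=0$ and $n=n_0$. This model neglects the healing layer at the walls.

## III. AQUID protocol

We introduce two stream functions:

$$
\begin{aligned}
\nabla\cdot(\nabla s/n)&=0, & s|_{\partial K}&=1,\quad s|_{\partial B}=0,\\
-\nabla\cdot(\nabla F/n)&=2, & F|_{\partial D}&=0.
\end{aligned}\tag{3}
$$

With $s=1$ inside the barrier, we define

$$
A=\int_B s,\qquad \mathcal C=\int_D\frac{|\nabla s|^2}{n},\qquad \omega_0=\frac{\pi}{A},\qquad \omega_*=\frac1{2\max(F/n)} . \tag{4}
$$

By Sard's theorem and the maximum principle, almost every level set $\Gamma_t=\{s=t\}$ is a single smooth loop around the barrier. We orient it counterclockwise. The integral $\oint_{\Gamma_t}|\nabla s|\,dl/n$ does not depend on $t$, and it equals $\mathcal C$ by the coarea formula. We can therefore define an angle $\chi$, which increases by $2\pi$ along each loop, and a shear flow $\mathbf w$ through

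$$
\nabla\chi=\frac{2\pi}{\mathcal C}\,\frac{\nabla s\times\hat z}{n},\qquad \mathbf w=\frac{\nabla F\times\hat z}{n}. \tag{5}
$$

Both $n\nabla\chi$ and $n\mathbf w$ are divergence-free and tangent to the walls, and $\operatorname{curl}\mathbf w=2$.

For any vector field $\mathbf Y$, the coarea formula gives

$$
\int_D\mathbf Y\cdot(\nabla s\times\hat z)=\int_0^1dt\oint_{\Gamma_t}\mathbf Y\cdot d\mathbf l . \tag{6}
$$

For $\mathbf Y=\mathbf w$, the left side is $\int\nabla F\cdot\nabla s/n=0$. For $\mathbf Y=\hat z\times\mathbf r$, the right side is $2A$ by Stokes' theorem. The curl-free field $\hat z\times\mathbf r-\mathbf w$ thus has circulation $2A$, so that

$$
\hat z\times\mathbf r-\mathbf w=\nabla\chi/\omega_0+\nabla\varphi
$$

for a single-valued function $\varphi$. For each integer $d$, we consider the following state and its velocity in the rotating frame:

$$
\psi_d=f\,e^{i(d\chi+\omega\varphi)},\qquad \mathbf v=-\delta\,\nabla\chi-\omega\mathbf w,\qquad \delta=\frac{\omega}{\omega_0}-d. \tag{7}
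$$

The two parts of $\mathbf v$ are orthogonal with weight $n$, and $\int n|\mathbf w|^2=2\int F$. Hence

$$
\tfrac12\int_D n|\mathbf v|^2=E_L\,\delta^2+\omega^2\int_DF,\qquad E_L=2\pi^2/\mathcal C. \tag{8}
$$

The energies of neighboring states $\psi_d$ cross at half-integer multiples of $\omega_0$. This does not determine the ground state, because the condensate can also deform or admit vortices.

The deformation is driven by the residual potential

$$
U=V_c-\tfrac12\omega^2r^2+\tfrac12|\mathbf v|^2 . \tag{9}
$$

The *harmonic compensation* $V_c=\omega^2r^2/2$ of Ref. [7] leaves the Bernoulli term $U=|\mathbf v|^2/2$. The *matched compensation*

$$
V_c=\tfrac12\big(\omega^2r^2-|\mathbf v|^2\big) \tag{10}
$$

gives $U=0$. It follows the known practice of constructing a potential from a prescribed flow [17]. It depends on $d$, whereas the harmonic compensation does not.

## IV. Phase-winding steps

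Let $\|\cdot\|$ be the $L^2(D)$ norm, and let $\|\cdot\|_n$ be the same norm with weight $n/n_0$. We measure the residual potential and the flow speed by

$$
\varepsilon=\frac{\|U\|}{c_s},\qquad \vartheta=\frac{2\|U\|}{\|gn\|},\qquad M=\frac{\max|\mathbf v|}{c_s}. \tag{11}
$$

With $\mathcal Lu=-n^{-1}\nabla\cdot(n\nabla u)$, let $R$ be the smallest constant such that

$$
|u(\mathbf r)-u(\mathbf r')|^2\le R\Big(\|\nabla u\|_n^2+\tfrac14\xi^2\|\mathcal Lu\|_n^2\Big) \tag{12}
$$

for all $\mathbf r,\mathbf r'\in\overline D$ and all $u\in H^2(D)$ with Neumann conditions. It is finite by elliptic regularity and the Poincaré inequality.

**Theorem.** *Let $\kappa=|\omega|/\omega_*$, and let $d$ be an integer with*

$$
2|\delta|+\kappa^2<1. \tag{13}
$$

*Equivalently, $\lambda:=1-|\delta|-\sqrt{\delta^2+\kappa^2}$ is positive.*

*(a) With the matched compensation, $\psi_d$ is the unique ground state up to a constant phase. This holds for every $g>0$ and every trap $V$.*

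*(b) With any compensation, suppose that*

$$
(1+M^2)\,R\,\varepsilon^2<(1-\vartheta)\,\lambda. \tag{14}
$$

*Then every ground state is free of zeros in $\overline D$. Its phase winding is $\Omega_W=2\pi d$ on every loop that encircles the barrier once counterclockwise.*

For $|\delta|>1/2$, Eq. (8) shows that $\psi_d$ is not a ground state for any compensation. Condition (13) therefore covers the largest possible plateau except for a margin $\kappa^2/2$ at each edge.

In the uniform model, $R$ has an explicit bound. With $C=\int_D|\nabla s|^2$ and $b_m=\max_D|\nabla s|^{-1}$, we show in Sec. V that

$$
R\le\frac C4+\frac4\pi\coth\Big(\frac{\pi C}2\Big)\Big[1+\tfrac12\ln(1+q_0^2)\Big],\qquad q_0=\frac{2b_m}{\pi\xi}. \tag{15}
$$

For harmonic compensation, the left side of Eq. (14) is then $O(\xi^2|\ln\xi|)$ and $\vartheta=O(\xi^2)$ as $\xi\to0$. Condition (14) thus holds at every point of the region (13) once $\xi$ is small enough.

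We now verify Eq. (14) at the parameters of Ref. [7], namely $g=0.5$ and $n_0=1.2\,\mu\mathrm m^{-2}$. Lengths are given in $\mu$m, so that $c_s^2=0.6$.

We take confocal ellipses with semi-axes $(a_2,b_2)=(52,20)$ for the box and $(a_1,b_1)=(50,14)$ for the barrier. Their foci lie at $\pm c$, with $c=48$. The fluid forms two reservoirs of width $6\,\mu$m, joined by two weak links of width $2\,\mu$m.

In the coordinates $x+iy=c\cosh(\eta+i\chi)$, the fluid fills $\eta_1<\eta<\eta_2$, with $h=\eta_2-\eta_1=\ln(9/8)$. The area element is $J\,d\eta\,d\chi$, where $J=c^2(\sinh^2\eta+\sin^2\chi)$. We have $s=(\eta_2-\eta)/h$ and

$$
\varphi=\frac{c^2}{4}\,\frac{\sinh(2\eta-\eta_1-\eta_2)}{\cosh h}\,\sin2\chi ,
$$

so the ground states in part (a) are known in closed form. Averaging the areas enclosed by the loops $\Gamma_t$ gives

$$
\omega_0=\frac{2h}{b_2^2-b_1^2}=1.155\times10^{-3}\,\mu\mathrm m^{-2}, \tag{16}
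$$

which is $6.1\,\mathrm{s^{-1}}$. Moreover $C=2\pi/h$ and $b_m=ha_2$, so Eq. (15) gives $R<16.5$.

To bound the shear flow, we set

$$
Z=(\eta-\eta_1)(\eta_2-\eta),\qquad P=b_2^2+\tfrac14c^2h^2+c^2\sin^2\chi .
$$

Since $Z\le h^2/4$, we have $-(\partial_\eta^2+\partial_\chi^2)(ZP)\ge2J$. The maximum principle gives $0\le F/n_0\le ZP$, which has three consequences.

1. We have $\max F/n_0<9.41$, so $\omega_*>46\,\omega_0$.
2. Since $J\le P$, we have $\|\mathbf w\|^2\le(h^3/3)\int_0^{2\pi}P^2d\chi<1.06\times10^4$.
3. The components of $\mathbf w$ are harmonic, so $|\mathbf w|$ is largest on a wall. There $|\mathbf w|\le hP/\sqrt{b_1^2+c^2\sin^2\chi}$. This expression is convex in its denominator, and checking the two endpoints gives $|\mathbf w|<6.39$.

Also $|\nabla\chi|\le1/b_1$, $\|\nabla\chi\|^2=2\pi h$ and $|D|=340\pi$. For harmonic compensation, it follows that

$$
\begin{aligned}
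\max|\mathbf v|&\le|\delta|/14+6.39\,|\omega|,\\
\|\mathbf v\|^2&\le2\pi h\,\delta^2+1.06\times10^4\,\omega^2,\\
\|U\|&\le\tfrac12\max|\mathbf v|\;\|\mathbf v\| .
\end{aligned}\tag{17}
$$

These bounds increase with $|\delta|$ and $|\omega|$, while $\lambda$ decreases. It suffices to evaluate the extreme point of each range:

| Bound | $\lvert d\rvert\le3,\ \lvert\delta\rvert\le0.49$ | $\lvert d\rvert\le10,\ \lvert\delta\rvert\le0.40$ |
|---|---|---|
| $\max\lvert\mathbf v\rvert\le$ | 0.0608 | 0.1054 |
| $\lVert\mathbf v\rVert^2\le$ | 0.350 | 1.648 |
| $\varepsilon^2\le$ | $5.4\times10^{-4}$ | $7.63\times10^{-3}$ |
| $M^2\le$ | 0.0062 | 0.0186 |
| $\vartheta\le$ | 0.0019 | 0.0070 |
| $\lambda\ge$ | 0.0141 | 0.1405 |
| Left side of (14) $\le$ | 0.0090 | 0.129 |
| Right side of (14) $\ge$ | 0.0140 | 0.139 |

Equation (14) holds in both ranges. **With harmonic compensation, the first three steps of this AQUID lie within $0.01\,\omega_0$ of the ideal half-integer positions, and the first ten lie within $0.1\,\omega_0$.** Its angular velocity quantum is 4.6 times smaller than that of Ref. [7]. On the tenth plateau, about four flux quanta pass through the fluid itself.

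## V. Underlying mechanism

The proof shows that neither the circulating current nor the shear current can supply the gradient energy needed to change the winding.

**Energy splitting.** We write $\psi=\psi_du$ and $\mathbf j=\operatorname{Im}(\bar u\nabla u)$. Then

$$
|(\nabla-i\omega\hat z\times\mathbf r)\psi|^2=n\big(|\nabla u|^2+2\mathbf v\cdot\mathbf j+|\mathbf v|^2|u|^2\big)+\nabla f\cdot\nabla(f|u|^2).
$$

Testing Eq. (2) with $f|u|^2$ removes the last term together with $V-\mu$. Completing the square gives the exact identity

$$
\mathcal F[\psi]-\mathcal F[\psi_d]=Q[u]+\frac{\|X\|^2-\|U\|^2}{2g}, \tag{18}
$$

where

$$
Q[u]=\int_Dn\big(\tfrac12|\nabla u|^2+\mathbf v\cdot\mathbf j\big),\qquad X=U+gn(|u|^2-1).
$$

**Current estimate.** We claim that

$$
Q[u]\ge\frac\lambda2\int_Dn|\nabla u|^2 . \tag{19}
$$

By density, we may assume that $u$ is smooth. Let $u_\parallel$ and $u_\perp$ be its derivatives along and across the level sets of $s$. Where $\nabla s=0$, we choose any orthonormal frame.

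On a loop $\Gamma_t$, we expand $u=\sum_ku_ke^{ik\chi}$. Since $|k|\le k^2$ for integers,

$$
\Big|\oint\operatorname{Im}(\bar u\,\partial_\chi u)\,d\chi\Big|\le\oint|\partial_\chi u|^2d\chi .
$$

We integrate over $t$ and multiply by $2\pi/\mathcal C$. By Eqs. (5) and (6) and the coarea formula, this gives

$$
\Big|\int_Dn\nabla\chi\cdot\mathbf j\Big|\le\int_Dn|u_\parallel|^2 . \tag{20}
$$

For the shear current, we integrate by parts, using that $F$ vanishes on both walls. Since $\operatorname{curl}\mathbf j=2\operatorname{Im}(\partial_x\bar u\,\partial_yu)$ is invariant under rotations of the frame,

$$
\Big|\omega\int_Dn\mathbf w\cdot\mathbf j\Big|=\Big|\omega\int_DF\operatorname{curl}\mathbf j\Big|\le\kappa\int_Dn|u_\parallel||u_\perp| . \tag{21}
$$

Combining the two bounds, we obtain

$$
Q[u]\ge\frac12\int_Dn\Big[(1-2|\delta|)|u_\parallel|^2-2\kappa|u_\parallel||u_\perp|+|u_\perp|^2\Big].
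$$

The smaller eigenvalue of this quadratic form is $\lambda$, which proves Eq. (19).

**Proof of part (a).** For $U=0$, Eqs. (18) and (19) give $\mathcal F[\psi]\ge\mathcal F[\psi_d]$. Equality forces $\nabla u=0$ and $|u|=1$. ∎

**Proof of part (b).** Let $\psi$ be a ground state, so that the left side of Eq. (18) is nonpositive. With $p=\|\nabla u\|_n$ and $q=\|X\|/c_s$, Eq. (19) gives

$$
\lambda p^2+q^2\le\varepsilon^2 . \tag{22}
$$

The field $n\mathbf v$ is divergence-free and tangent to the walls. The Euler-Lagrange equation of Eq. (18) is therefore

$$
\mathcal Lu=2i\,\mathbf v\cdot\nabla u-2Xu ,
$$

with Neumann conditions. Its right side lies in $L^2$, so $u\in H^2(D)$ and $u$ is continuous on $\overline D$. With $u_m=\max|u|$, the equation gives $\|\mathcal Lu\|_n\le2c_s(Mp+u_mq)$. Hence

$$
\tfrac14\xi^2\|\mathcal Lu\|_n^2\le\tfrac12(Mp+u_mq)^2\le M^2p^2+u_m^2q^2 .
$$

Equations (12) and (22) now yield

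$$
|u(\mathbf r)-u(\mathbf r')|^2\le R\varepsilon^2\max\Big\{\frac{1+M^2}{\lambda},\,u_m^2\Big\}. \tag{23}
$$

Equation (22) also gives $\|X\|\le\|U\|$, so $\|gn(|u|^2-1)\|\le2\|U\|$. This implies $u_m^2\ge1-\vartheta$. By Eq. (14),

$$
R\varepsilon^2(1+M^2)/\lambda<u_m^2\qquad\text{and}\qquad R\varepsilon^2<1 .
$$

The right side of Eq. (23) is thus smaller than $u_m^2$.

Choose $\mathbf r'$ with $|u(\mathbf r')|=u_m$. All values of $u$ lie in the open disc of radius $u_m$ around $u(\mathbf r')$. This disc is convex and does not contain the origin. Hence $u$ has no zeros and no winding, and $\psi=\psi_du$ has the winding of $\psi_d$. ∎

**Proof of Eq. (15).** This is an explicit inequality of Brezis-Gallouet type [18]. For uniform density, we set $h=2\pi/C$ and $\eta=h(1-s)$. The coordinates $(\eta,\chi)$ map $D$ conformally onto a cylinder of height $h$. The area factor is $(h|\nabla s|)^{-2}\le(b_m/h)^2$.

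We expand $u=\sum u_{kl}e_{kl}$ in the normalized Neumann modes $e_{kl}\propto e^{ik\chi}\cos(\pi l\eta/h)$. Their eigenvalues are $\nu_{kl}=k^2+(\pi l/h)^2$, and

$$
\|\nabla u\|^2=\sum\nu_{kl}|u_{kl}|^2,\qquad\|\Delta u\|^2\ge(h/b_m)^2\sum\nu_{kl}^2|u_{kl}|^2 .
$$

Using $\nu_{kl}\ge(\pi l/h)^2$ and the Cauchy-Schwarz inequality, we find

$$
R\le\sup_{\mathbf r,\mathbf r'}\sum_{(k,l)\ne(0,0)}\frac{|e_{kl}(\mathbf r)-e_{kl}(\mathbf r')|^2}{\nu_{kl}\,(1+l^2/q_0^2)} .
$$

If the two angles differ by $\theta\in[0,2\pi]$, the terms with $l=0$ sum to $\theta(2\pi-\theta)/(2\pi h)\le C/4$. For $l\ge1$, each numerator is at most $4/(\pi h)$, and

$$
\sum_k\nu_{kl}^{-1}=\frac hl\coth\frac{\pi^2l}{h}\le\frac hl\coth\frac{\pi C}{2}.
$$

Finally, comparison with an integral gives

$$
\sum_{l\ge1}\frac1{l\,(1+l^2/q_0^2)}\le1+\tfrac12\ln(1+q_0^2).
$$

Adding the two contributions gives Eq. (15). ∎

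## VI. Angular velocity quantum

We now evaluate Eq. (4) in the uniform model for a rectangular box of length $L$ and width $W$. We use the bounded harmonic function $H$ that equals one on the end of a half-strip of width $W$ and vanishes on its sides. Its Fourier series gives

$$
H=\sum_{k\ \mathrm{odd}}\frac4{\pi k}\sin\frac{\pi ky'}{W}\,e^{-\pi kx'/W},\qquad\int H=\beta W^2,\qquad\beta=\frac{7\zeta(3)}{\pi^3}\approx0.2714. \tag{24}
$$

The same type of series governs thin-film Josephson junctions [19].

**Round barrier.** Consider a centered disc of radius $a$, first in an infinite strip. With $z=x+iy$, we define

$$
G=-\ln\Big|\tanh\frac{\pi z}{2W}\Big|,\qquad\alpha=\frac{\pi a}{2W},\qquad\Lambda=-\ln\alpha,\qquad\epsilon_a=\frac1\Lambda\ln\frac{\tan\alpha}{\alpha}.
$$

The function $G$ vanishes on the walls and satisfies $-\Delta G=2\pi\delta^{(2)}(\mathbf r)$. Testing this equation with $W^2/8-y^2/2$ shows that the integral of $G$ over the strip is $\pi W^2/4$. By the mean-value property, its integral over the disc is $\pi a^2(\Lambda+\tfrac12)$.

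The Taylor coefficients of $\ln(\tan\alpha/\alpha)$ are nonnegative, so $|G/\Lambda-1|\le\epsilon_a$ on the edge of the disc. The maximum principle gives $|s-G/\Lambda|\le\epsilon_as$ in the fluid. Integrating, we obtain

$$
|A-A_0|\le\epsilon_a(A-\pi a^2),\qquad A_0=\frac{\pi(W^2-2a^2)}{4\Lambda}. \tag{25}
$$

Restoring units, the leading approximation is

$$
\omega_0\approx\frac{4\hbar}{m}\,\frac{\ln(2W/\pi a)}{W^2-2a^2}. \tag{26}
$$

At $x=\pm L/2$, the strip solution is at most $s_e=\ln\coth(\pi L/4W)/[(1-\epsilon_a)\Lambda]$. We compare with $s_eH$ on both sides of each end wall. This shows that closing the box reduces $A$ by at most $4\beta W^2s_e$.

To compare with Ref. [7], we place sharp walls where its potentials equal $gn_0$. In units of its tunneling energy, $gn_0=1.2$, the wall height is 100 and the barrier height is 5. Each wall then moves inward by $1.5\ln(100/1.2-1)=6.6\,\mu$m, and

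$$
L=114.8\,\mu\mathrm m,\qquad W=28.8\,\mu\mathrm m,\qquad a=4\sqrt{2\ln(5/1.2)}\;\mu\mathrm m=6.76\,\mu\mathrm m .
$$

Equation (26) gives $\omega_0\approx28.5\,\mathrm{s^{-1}}$. With $\epsilon_a=0.047$ and a length correction below $4\,\mu\mathrm m^2$, the exact value in this model lies between $27.5$ and $29.8\,\mathrm{s^{-1}}$. The simulated steps gave $28.3\pm0.3\,\mathrm{s^{-1}}$. Our interval does not include the error made in replacing soft walls by sharp ones.

A longer box cannot improve this design by much. For any barrier contained in $|x|\le a$, comparison with $H$ gives

$$
A\le2aW+2\beta W^2 \tag{27}
$$

for every $L$. In addition, the wide reservoirs give $\omega_*\approx2\hbar/(mW^2)\approx13\,\mathrm{s^{-1}}$, which is below $\omega_0/2$. Our theorem therefore does not certify the steps of the round-barrier device. There, Eq. (26) gives the spacing of the crossings in Eq. (8).

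**Elongated barrier.** Both limitations are removed by the barrier $|x|\le\ell/2$, $|y|\le a$, with $\ell=L-2\gamma$. It leaves two reservoirs of width $b=W/2-a$, joined by two links of width $\gamma<b$. We claim that

$$
A\ge\ell\Big(\frac W2+a\Big)-2\beta b^2,\qquad\omega_*\ge\frac{2(b-\gamma)^2}{b^4}. \tag{28}
$$

For the first bound, consider one of the two $\ell\times b$ rectangles beside the barrier. The harmonic measures of its four sides sum to one. Each short side contributes at most $\beta b^2$ to the integral, so by symmetry each long side contributes at least $\ell b/2-\beta b^2$. The function $s$ dominates the harmonic measure of the side touching the barrier. Adding both rectangles and the barrier area $2a\ell$ gives the bound.

For the second bound, let $\Phi^2=\max F/n_0$, and let $x'$ be the distance from a short wall. On $x'<\Phi$, the function $x'(2\Phi-x')$ is a supersolution for $F/n_0$. Thus $F/n_0\le2\Phi x'$ everywhere, and $F/n_0\le2\gamma\Phi$ in the links.

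In a reservoir, let $y'$ be the distance from the line $|y|=a$. The function $(b-y')(y'+2\gamma\Phi/b)$ is a supersolution there. Its values, and the bound $2\gamma\Phi$ in the links, are at most $(b/2+\gamma\Phi/b)^2$. Hence $\Phi\le b/2+\gamma\Phi/b$, which is the second bound.

To obtain a smooth domain, we enlarge the barrier slightly and trim the corners of the box within a distance $\gamma$ of its short walls. The maximum principle preserves both bounds.

For the same $L$, $W$ and $a$ as above, and $\gamma=2.5\,\mu$m, Eq. (28) gives

$$
\omega_0<7.3\,\mathrm{s^{-1}},\qquad\omega_*>81\,\mathrm{s^{-1}}.
$$

Part (a) of the theorem then yields exact ground states on the plateaus $d=0,\dots,11$. Since $\omega_*/\omega_0$ grows at least linearly with $L$, a long enough box supports any prescribed number of steps with any prescribed accuracy. By Eq. (15), the same holds for harmonic compensation when $\xi$ is small enough.

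**Cost of a small quantum.** For any trap containing $N=\int_D n$ atoms,

$$
2E_L\le N\hbar\omega_0 . \tag{29}
$$

This follows from Carleman's level-set argument [20]. The isoperimetric and Cauchy-Schwarz inequalities give

$$
4\pi\,|\{s>t\}|\le|\Gamma_t|^2\le\mathcal C\oint_{\Gamma_t}\frac{n\,dl}{|\nabla s|}.
$$

Integration over $t$ yields $4\pi A\le\mathcal CN$, which is Eq. (29). Equality holds for a rotationally symmetric toroid.

At fixed atom number, a smaller $\omega_0$ thus lowers the largest possible energy separation between winding states. The elliptical AQUID has $E_L/k_B\approx18$ nK, compared with about 150 nK for the round barrier. It accordingly requires a colder cloud.

## VII. Conclusions

We have proved an explicit criterion for the phase winding of Gross-Pitaevskii ground states in rotating doubly connected traps. It gives exact ground states under matched compensation. Under harmonic compensation, it establishes ten steps in a concrete box at finite healing length. A closed formula accounts for the angular velocity quantum fitted in Ref. [7], and an elongated barrier removes its saturation with box length.

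These results concern mean-field ground states, and the examples use the uniform model. A real device with links only a few healing lengths wide should be assessed by inserting its own density $n$ into the theorem. We have not treated relaxation times, thermal fluctuations or the voltage state. Extending the criterion to these regimes would connect the step positions to the resolution of a rotation sensor.

## References

1. L. Amico *et al.*, Rev. Mod. Phys. **94**, 041001 (2022).
2. K. C. Wright *et al.*, Phys. Rev. Lett. **110**, 025302 (2013).
3. S. Eckel *et al.*, Nature **506**, 200 (2014).
4. C. Ryu, E. C. Samson, and M. G. Boshier, Nat. Commun. **11**, 3338 (2020).
5. A. C. Mathey and L. Mathey, New J. Phys. **18**, 055016 (2016).
6. H. Kiehn, V. P. Singh, and L. Mathey, Phys. Rev. Res. **4**, 033024 (2022).
7. K. Görg, L. Mathey, and V. P. Singh, arXiv:2508.17889.
8. A. L. Fetter, Phys. Rev. **153**, 285 (1967).
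9. S. Alama, L. Bronsard, and V. Millot, arXiv:0906.4862.
10. E. H. Brandt and J. R. Clem, Phys. Rev. B **69**, 184509 (2004).
11. A. Aftalion, S. Alama, and L. Bronsard, Arch. Ration. Mech. Anal. **178**, 247 (2005).
12. S. Alama and L. Bronsard, Commun. Pure Appl. Math. **59**, 36 (2006).
13. J. Berger and J. Rubinstein, Commun. Math. Phys. **202**, 621 (1999).
14. B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and M. P. Owen, Commun. Math. Phys. **202**, 629 (1999).
15. A. Aftalion, R. L. Jerrard, and J. Royo-Letelier, J. Funct. Anal. **260**, 2387 (2011).
16. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
17. S. Masuda and K. Nakamura, Proc. R. Soc. A **466**, 1135 (2010).
18. H. Brezis and T. Gallouet, Nonlinear Anal. **4**, 677 (1980).
19. J. R. Clem, Phys. Rev. B **81**, 144515 (2010).
20. T. Carleman, Math. Z. **1**, 208 (1918).
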